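# A family of triples of consecutive imaginary quadratic fields with all three class numbers divisible by a given integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a positive integer. We construct infinitely many negative integers $D$ for which the class numbers of $\mathbb Q(\sqrt D)$, $\mathbb Q(\sqrt{D+1})$ and $\mathbb Q(\sqrt{D+2})$ are all divisible by $N$. This proves Iizuka's conjecture for triples of imaginary quadratic fields and every prime. The shifts $0,1,2$ may be replaced by any three distinct integers. For every odd prime $p$, the same family gives triples of real cyclic fields of degree $p-1$ with all class numbers divisible by $p$. In particular, the conjecture holds for triples of real quadratic fields and the prime $3$. All results are unconditional.

## 1 Introduction

Simultaneous divisibility of class numbers has been studied mostly for pairs of fields. For quadratic fields it goes back to Scholz [S], and was developed by Komatsu [K1, K2], by Iizuka, Konomi and Nakano [IKN], and by Aoki and Kishi [AK1]. In [AK2], Aoki and Kishi treated pairs of imaginary cyclic fields of degree $(p-1)/2$. The following conjecture asks for more than two fields.

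**Conjecture** (Iizuka [I1], [I2, Conjecture 1.1]). *For every prime $l$ and every $m\ge1$, there are infinitely many tuples*
$$\big(\mathbb Q(\sqrt D),\mathbb Q(\sqrt{D+1}),\dots,\mathbb Q(\sqrt{D+m})\big),\qquad D\in\mathbb Z,$$
*of imaginary (resp. real) quadratic fields whose class numbers are all divisible by $l$.*

The case $l=2$ follows from genus theory. The case $m=1$ is contained in the following theorem; see also [I1, KP].

**Theorem 1** (Xie–Chao [XC], Iizuka [I2]). *Let $n$ be odd and $m\geq 1$. There are infinitely many pairs $\mathbb Q(\sqrt D),\mathbb Q(\sqrt{D+m})$, $D\in\mathbb Z$, of imaginary (resp. real) quadratic fields whose class groups both contain an element of order $n$.*

Longer tuples are known for special shifts [CM, H, OS, CH]. For a general odd $n$, the known tuples $(\mathbb Q(\sqrt{D+m_i}))_i$ have shifts that exceed the smallest one by perfect squares, as in $D,D+1,D+4$. This restriction comes from the method, which takes $D=-y^n$ and uses the norm form $u^2-(D+u^2)=y^n$. For $l=3$, Ouyang and Song [OS] also obtained the shifts $0,1,3$. We know of no published case of the conjecture with $l$ odd and $m\ge2$.

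In this paper we prove the case $m=2$ for imaginary fields and all $l$. In fact we treat every triple of shifts. For the shifts $0,1,2$ and an odd integer $n$, the family is
$$D=-A\left(\frac{1-A^{(n-1)/2}w^n}{2st}\right)^2,\qquad A=6s^2t^2-s^4-t^4,$$
with suitable integers $s,t,w$.

We first choose $s,t$ so that $\mathbb Q(\sqrt{-A})$ has an ideal class of order $n$. Putting $D=-Az^2$ keeps this field fixed. The shape of $A$ ensures that the two conics $y^2=1-Az^2$ and $y^2=2-Az^2$ have rational points over one and the same value of $z$. The tangent lines at these points give two elements whose norms become $n$th powers, up to harmless factors, after a single substitution for $z$.

Keeping the first field fixed is an idea from the constructions of pairs, for example [KP, H]. The use of auxiliary primes to determine the order of an ideal class is due to Yamamoto [Y]. The $2$-part is handled by genus theory as in [I1, I2], and the passage to real fields is the Kummer-theoretic reflection of [S, AK2]. The new ingredient is the common point of the two conics, together with a choice of $A$ that makes $D$ an integer.

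## 2 Main Theorems

Let $m_0<m_1<m_2$ be integers. For an integer $D<-m_2$ we put
$$K_i:=\mathbb Q(\sqrt{D+m_i})\qquad(i=0,1,2).$$

**Main Theorem 1.** *Let $n\geq1$ be odd and let $r\ge0$. There are infinitely many integers $D<-m_2$ such that $K_0,K_1,K_2$ are distinct and each of their class groups contains a subgroup isomorphic to $\mathbb Z/n\mathbb Z\times(\mathbb Z/2\mathbb Z)^r$. Moreover, these $D$ can be chosen so that all three discriminants tend to $-\infty$.*

**Corollary 1.** *For every $N\ge1$, there are infinitely many triples*
$$\big(\mathbb Q(\sqrt D),\mathbb Q(\sqrt{D+1}),\mathbb Q(\sqrt{D+2})\big),\qquad D\in\mathbb Z,$$
*of imaginary quadratic fields with all class numbers divisible by $N$.*

For an odd prime $p$, let $L_i$ be the maximal real subfield of $K_i(\zeta_p)$.

**Main Theorem 2.** *Let $p$ be an odd prime. There are infinitely many integers $D<-m_2$ with $p\mid D+m_0$ such that the following hold for $i=0,1,2$.*

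(i) *$L_i$ is cyclic of degree $p-1$ over $\mathbb Q$.*

(ii) *$L_i$ has an unramified cyclic extension $E_i$ of degree $p$, which is Galois over $\mathbb Q$ with group $\mathbb F_p\rtimes\mathbb F_p^\times$.*

*In particular, $p$ divides the class numbers of $L_0,L_1,L_2$. Moreover, these $D$ can be chosen so that the discriminants of all three fields $L_i$ tend to infinity.*

**Corollary 2.** *There are infinitely many triples $(\mathbb Q(\sqrt{D+m_i}))_{i=0,1,2}$, $D\in\mathbb Z$, of real quadratic fields with all class numbers divisible by $3$.*

**Remark 1.** (1) The action of $\mathbb F_p^\times$ in (ii) is faithful. Hence $E_i/L_i$ does not come from an abelian extension of a proper subfield of $L_i$.

(2) We do not prove the conjecture for $m\ge3$, nor its real case for $m=2$ and $l\ge5$. See Remark 2 for the obstacle to four consecutive fields.

## 3 The framework

We write $v_q$ for the $q$-adic valuation. For an odd prime $p$, let $P_p\in\mathbb Z[Y]$ be the monic polynomial of degree $p$ with
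$$P_p(X+X^{-1})=X^p+X^{-p}+2 .$$

Let $n\geq3$ be odd, let $K$ be an imaginary quadratic field, and let $\beta\in K^\times$. Put
$$\theta:=\beta/\bar\beta,\qquad T:=\theta+\theta^{-1}+2=\frac{(\beta+\bar\beta)^2}{\beta\bar\beta}\in\mathbb Q .\tag{3.1}$$
We consider the following conditions.

- **(A1)** The denominator of $T$, in lowest terms, is an $n$th power.
- **(A2)** For every prime $p\mid n$, the equation $P_p(Y)=T$ has no rational solution.

**Proposition 1.** *Assume* (A1) *and* (A2). *If $3\mid n$, assume also that $K\ne\mathbb Q(\sqrt{-3})$. Then $\theta\notin K^{\times p}$ for every prime $p\mid n$, and $(\theta)=\mathfrak a^n$ for a fractional ideal $\mathfrak a$ whose class has order $n$.*

*Proof.* Let $\mathfrak q$ be a prime of $K$ with $v_{\mathfrak q}(\theta)\neq0$. By (3.1) we have $v_{\mathfrak q}(T)=-|v_{\mathfrak q}(\theta)|$, and this is divisible by $n$ by (A1). Hence $(\theta)=\mathfrak a^n$ for some $\mathfrak a$.

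Suppose that $\theta=\eta^p$ with $\eta\in K$ and $p\mid n$. The norm of $\eta$ is a rational $p$th root of $1$, so it equals $1$. Then $y=\eta+\eta^{-1}$ is rational and $P_p(y)=T$, contrary to (A2).

Finally, suppose that $\mathfrak a^{n/p}=(\gamma)$. Then $\theta/\gamma^p$ is a root of unity in $K$. Its order is prime to $p$, so it is a $p$th power in $K$, and so is $\theta$. This is a contradiction. ∎

For a prime $p\mid n$ we consider a third condition.

- **(A3)** $\theta$ is a $p$th power in the completion of $K$ at each prime above $p$.

**Proposition 2.** *In the situation of Proposition 1, assume* (A3) *and $K\not\subset\mathbb Q(\zeta_p)$. Then the maximal real subfield $L$ of $K(\zeta_p)$ is cyclic of degree $p-1$. The splitting field $E$ of $P_p(Y)-T$ has Galois group $\mathbb F_p\rtimes\mathbb F_p^\times$ over $\mathbb Q$, and it is an unramified cyclic extension of $L$ of degree $p$.*

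*Proof.* Put $\zeta=\zeta_p$ and $F=K(\zeta)$. Let $\omega$ be the cyclotomic character modulo $p$ and $\chi$ the quadratic character of $K$. Then $(\omega,\chi)$ identifies $\mathrm{Gal}(F/\mathbb Q)$ with $\mathbb F_p^\times\times\{\pm1\}$. The character $\psi=\omega\chi$ maps onto $\mathbb F_p^\times$, and its kernel is generated by complex conjugation. Hence $L$ is cyclic of degree $p-1$.

Let $\rho^p=\theta$ and $M=F(\rho)$. Since $p\nmid[F:K]$, Proposition 1 gives $[M:F]=p$. The extension $M/F$ is unramified outside $p$ because $(\theta)=\mathfrak a^n$. It is split above $p$ by (A3). Also $M/\mathbb Q$ is Galois, since $\bar\theta=\theta^{-1}$.

The roots of $P_p(Y)-T$ are
$$y_a=\zeta^a\rho+\zeta^{-a}\rho^{-1}\qquad(a\in\mathbb F_p),$$
and they are distinct because $\theta\neq\pm1$. For $g\in\mathrm{Gal}(M/\mathbb Q)$, write $g(\rho)=\zeta^{b}\rho^{\chi(g)}$. Then
$$g(y_a)=y_{\psi(g)a+\chi(g)b}.$$
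The elements of $\mathrm{Gal}(M/F)$ give all translations, and $\psi$ is surjective. Thus $\mathrm{Gal}(E/\mathbb Q)=\mathbb F_p\rtimes\mathbb F_p^\times$, and the translations have fixed field $L$.

Every ramification index in $E/L$ divides $p$. It also divides a ramification index in $M/L$, which is at most $[F:L]=2$. Hence $E/L$ is unramified. ∎

**Lemma 1.** *Condition* (A3) *holds if $v_p(T)\ge4$. It also holds if $v_p(T)\le-2$ and $T\in\mathbb Q_p^{\times p}$.*

*Proof.* Let $v$ be the valuation of a completion of $K$ above $p$, with $v(p)=1$. If $v(x)\ge2>p/(p-1)$, then $1+x$ is a $p$th power there.

In the first case $\theta$ is a unit, and $(\theta+1)^2=\theta T$ gives $v(\theta+1)\geq2$. Hence $-\theta$ is a $p$th power, and so is $\theta$.

In the second case, one element $\theta'$ of $\{\theta,\theta^{-1}\}$ has $v(\theta')\le-2$. The claim follows from $T=\theta'(1+1/\theta')^2$. ∎

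The next lemma supplies the auxiliary primes.

**Lemma 2.** (1) *Let $P\in\mathbb Z[Y]$ be monic of prime degree $p$, and let $\kappa\in\mathbb Q$. Assume that $v_q(\kappa)$ is negative and prime to $p$ for some prime $q$. Then $P(Y)-\kappa$ has no root modulo infinitely many primes.*

(2) *Let $G\in\mathbb Z[X]$ be nonconstant and without multiple roots. For infinitely many primes $q$ there is an integer $u$ with $v_q(G(u))=1$.*

*Proof.* (1) Every root of $P(Y)-\kappa$ in $\overline{\mathbb Q}_q$ has valuation $v_q(\kappa)/p$. So the polynomial is irreducible, and its Galois group contains a $p$-cycle. Now apply the Chebotarev density theorem.

(2) Infinitely many primes $q$ divide some value $G(u)$. For all but finitely many of them, $q\nmid G'(u)$. Then $u$ or $u+q$ has the required property. ∎

## 4 Two norm identities

After translating $D$, we may assume that $m_0=0$. It suffices to treat $n\ge3$ and $r\ge1$. We keep these assumptions through §7. Put $d:=m_2-m_1$. For integers $s,t$ define
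$$B:=2st,\qquad C_1:=s^2-dt^2,\qquad C_2:=s^2+dt^2,$$
$$U_0:=(m_1+m_2)t^2-s^2,\qquad A:=4m_1m_2t^4-U_0^2 .\tag{4.1}$$

**Lemma 3.** *For $i=1,2$ we have*
$$A=2(m_1+m_2)s^2t^2-s^4-d^2t^4=m_iB^2-C_i^2 .\tag{4.2}$$
*Moreover, if $D=-Az^2$ and $U_i:=m_iB-Az$, then*
$$U_i^2-C_i^2(D+m_i)=m_iA(1-Bz)^2 .\tag{4.3}$$

*Proof.* Equation (4.2) follows by expansion, using
$$(m_1+m_2)^2-4m_1m_2=d^2,\qquad 4m_1+2d=4m_2-2d=2(m_1+m_2).$$
By (4.2), the left side of (4.3) equals
$$(m_iB-Az)^2-(m_iB^2-A)(m_i-Az^2)=m_iA-2m_iABz+m_iAB^2z^2 .\qquad∎$$

The essential point is that the factor $A(1-Bz)^2$ in (4.3) does not depend on $i$.

**Remark 2.** Identity (4.3) is available for every shift $m$ such that $m-A/B^2$ is a rational square. To treat the shifts $0,1,2,3$ in this way, we would need three rational squares in arithmetic progression with difference $1$. By a theorem of Fermat, there are none.

## 5 The first field

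Put $R:=2nm_1m_2$. If $A>0$, then by (4.1) the element $\beta_0:=U_0+\sqrt{-A}$ has norm $4m_1m_2t^4$. The number attached to it by (3.1) is
$$T_0=\frac{U_0^2}{m_1m_2t^4}.\tag{5.1}$$

**Proposition 3.** *There are a prime $s$ and a positive integer $t$ with the following properties.*

(a) *$m_1m_2R^n\mid t$, every prime factor of $t$ divides $R$, and $m_1m_2t^4$ is an $n$th power.*

(b) *$s\equiv-1\pmod{R^2}$ and $s\nmid d$.*

(c) *$A>0$, and at least $r+1$ primes divide $A$ exactly once.*

(d) *$T_0$ satisfies* (A1) *and* (A2).

*Proof.* Put
$$G_0(X):=4m_1m_2-(m_1+m_2-X^2)^2,\qquad \Phi(X):=\frac{(m_1+m_2-X^2)^2}{m_1m_2}.$$
Then $A=t^4G_0(s/t)$ and $T_0=\Phi(s/t)$. The polynomial $G_0$ has the four distinct roots $\pm\sqrt{m_1}\pm\sqrt{m_2}$, and it is positive on the interval
$$I:=(\sqrt{m_2}-\sqrt{m_1},\ \sqrt{m_2}+\sqrt{m_1}).$$

By Lemma 2 (2), choose distinct primes $q_0,\dots,q_r$ not dividing $Rd$, and integers $u_j$ with $v_{q_j}(G_0(u_j))=1$. Since $G_0(0)=-d^2$, we have $q_j\nmid u_j$.

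Fix a prime $q\nmid R$. Then $v_q(\Phi(1/q))=-4$. By Lemma 2 (1), for each prime $p\mid n$ there is a prime $\lambda_p$ modulo which $P_p(Y)-\Phi(1/q)$ has no root. We take the $\lambda_p$ distinct and prime to $qRq_0\cdots q_r$.

Choose $c\ge1$ with $n\mid 4c+1$. For $k\ge1$ put
$$t:=(m_1m_2)^cR^n2^{nk}.$$
Then (a) holds. Consider the congruences
$$s\equiv-1\ (\mathrm{mod}\ R^2),\qquad s\equiv u_jt\ (\mathrm{mod}\ q_j^2)\quad(0\le j\le r),\qquad qs\equiv t\ (\mathrm{mod}\ \lambda_p)\quad(p\mid n).$$
They define an invertible residue class to a modulus that does not depend on $k$. By the prime number theorem for arithmetic progressions, for every large $k$ this class contains a prime $s>d$ with $s/t\in I$. Then (b) holds and $A>0$. Since $A\equiv t^4G_0(u_j)\pmod{q_j^2}$, we obtain (c).

We have $U_0\equiv-s^2\pmod t$, $s\nmid t$ and $m_1m_2\mid t$. So the fraction (5.1) is in lowest terms, and (A1) follows from (a). Finally, $T_0\equiv\Phi(1/q)\pmod{\lambda_p}$. A rational solution of $P_p(Y)=T_0$ would be $\lambda_p$-integral, since $P_p$ is monic. It would therefore give a root of $P_p(Y)-\Phi(1/q)$ modulo $\lambda_p$. Hence (A2) holds. ∎

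From now on we fix such $s$ and $t$. The following lemma is what makes $D$ an integer.

**Lemma 4.** *The integers $A,B,C_i$ are pairwise coprime for $i=1,2$. Moreover, there is an integer $w_0$ with*
$$A^{(n-1)/2}w_0^n\equiv1\pmod{B^2}.$$

*Proof.* The prime factors of $B$ are $s$ and the prime factors of $R$. By (a), (b) and (4.2),
$$A\equiv-1,\quad C_i\equiv1\pmod{R^2},\qquad A\equiv-d^2t^4,\quad C_i\equiv\pm dt^2\pmod s .$$
Thus $A$ and $C_i$ are prime to $B$. A common prime factor of $A$ and $C_i$ would divide $m_iB^2$, and hence $B$. This proves the first assertion.

For the second, by the Chinese remainder theorem it suffices to show that $A\in(\mathbb Z_q^\times)^n$ for each prime $q\mid B$.

If $q=2$ or $q=s$, then $\gcd(n,q(q-1))=1$, because $n$ is odd and $s\equiv-1\pmod n$. In these cases every element of $\mathbb Z_q^\times$ is an $n$th power.

If $q$ is an odd prime factor of $R$, then $v_q(R^2)\ge1+v_q(n)$. Hence
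$$-A\in1+q^{1+v_q(n)}\mathbb Z_q=(1+q\mathbb Z_q)^n .$$
Since $-1=(-1)^n$, the claim follows. ∎

## 6 Proof of Main Theorem 1

For $i=1,2$ we put
$$\kappa_i:=\frac{4C_i^4}{m_iB^2},\qquad G_i(X):=m_iB^2-A\big(1-A^{(n-1)/2}X^n\big)^2 .$$
By (b) and Lemma 4, we have $v_s(\kappa_i)=-2$. The roots of $G_i$ are the solutions of
$$A^{(n-1)/2}X^n=1\pm B\sqrt{m_i/A}.$$
The two values on the right are distinct, and their product $-C_i^2/A$ is nonzero. So $G_i$ has no multiple root.

By Lemma 2, we can choose the following primes, all distinct and prime to $dBC_1C_2$.

- For $i=1,2$ and each prime $p\mid n$: a prime $\lambda_{i,p}$ modulo which $\kappa_i$ is not a $p$th power.
- For $i=1,2$ and $0\le j\le r$: a prime $q_{i,j}$, together with an integer $u_{i,j}$ such that $v_{q_{i,j}}(G_i(u_{i,j}))=1$.

Let $w$ be any integer satisfying
$$w\equiv w_0\ (\mathrm{mod}\ B^2),\qquad w\equiv1\ (\mathrm{mod}\ C_1C_2),\qquad w\equiv0\ (\mathrm{mod}\ \lambda_{i,p}),\qquad w\equiv u_{i,j}\ (\mathrm{mod}\ q_{i,j}^2)\tag{6.1}$$
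for all $i,p,j$. Such $w$ exist because the moduli are pairwise coprime, and they satisfy $|w|>1$. Put
$$z:=\frac{1-A^{(n-1)/2}w^n}{B},\qquad D:=-Az^2 .\tag{6.2}$$
By Lemma 4, $z$ is a nonzero multiple of $B$. Hence $D$ is an integer with $D\le-B^2<-m_2$, and $K_0=\mathbb Q(\sqrt{-A})$.

For $i=1,2$, let $\beta_i:=U_i+C_i\sqrt{D+m_i}\in K_i$. By (4.3) and (6.2), its norm is $m_i(Aw^2)^n$. The number attached to it by (3.1) is therefore
$$T_i=\frac{4U_i^2/m_i}{(Aw^2)^n}.\tag{6.3}$$

**Lemma 5.** *$T_1$ and $T_2$ satisfy* (A1) *and* (A2).

*Proof.* Since $m_i\mid B$ and $B\mid U_i$, the numerator in (6.3) is an integer. By (4.2) and (6.2),
$$BU_i=m_iB^2-A\cdot Bz=C_i^2+A^{(n+1)/2}w^n\equiv C_i^2\pmod{Aw}.\tag{6.4}$$
By Lemma 4 and (6.1), the integer $Aw$ is prime to $C_i$. It is also prime to $B$, so it is odd. Thus $4U_i^2/m_i$ is prime to $Aw$, and (6.3) is in lowest terms. This proves (A1).

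Let $p\mid n$ and $\lambda=\lambda_{i,p}$. Suppose that $P_p(y)=T_i$ with $y\in\mathbb Q$. Since $\lambda\mid w$, we have $v_\lambda(T_i)<0$, and hence $v_\lambda(y)<0$. As $P_p$ is monic of degree $p$, we get $T_i\in y^p(1+\lambda\mathbb Z_\lambda)$. Therefore
$$\frac{4U_i^2}{m_i}\in\big(y\,(Aw^2)^{n/p}\big)^p\,(1+\lambda\mathbb Z_\lambda).$$
By (6.4), the left side is a $\lambda$-adic unit congruent to $\kappa_i$ modulo $\lambda$. So $\kappa_i$ is a $p$th power modulo $\lambda$, contrary to the choice of $\lambda$. This proves (A2). ∎

*Proof of Main Theorem 1.* By Proposition 3 (c), at least $r+1$ primes ramify in $K_0$. For $i=1,2$ we have $B^2(D+m_i)=G_i(w)$. So each $q_{i,j}$ divides $D+m_i$ exactly once, and ramifies in $K_i$.

The prime $q_{i,j}$ is odd and does not divide $m_1m_2d$. Hence it divides neither of the other two radicands, and is unramified in the other two fields. Thus $K_0,K_1,K_2$ are distinct, and each has at least $r+1\ge2$ ramified primes. In particular, none of them is $\mathbb Q(\sqrt{-3})$.

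By genus theory, each of the three class groups has $2$-rank at least $r$. By Proposition 3 (d), Lemma 5 and Proposition 1, each contains an element of order $n$. This gives the required subgroups.

Finally, we may carry out the construction with any larger value in place of $r$. The number of ramified primes of each $K_i$ then tends to infinity, which proves the last assertion. ∎

Corollary 1 is the case $(m_0,m_1,m_2)=(0,1,2)$, $N=2^rn$.

## 7 Proof of Main Theorem 2

We use the integers $D$ of §6 with $n=p$. Since $p\mid B$ and $B\mid z$, we have $p\mid D$. No $K_i$ is contained in $\mathbb Q(\zeta_p)$, because each has at least two ramified primes. By Proposition 2, it remains to verify (A3), and we do this with Lemma 1.

Let $i=1$ or $2$. We have $B\mid U_i$ and $p\nmid Aw$. By (6.3) and Proposition 3 (a),
$$v_p(T_i)\ge v_p(B^2/m_i)\ge2n\ge4 .$$
So the first case of Lemma 1 applies.

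Let $i=0$. We have $U_0\equiv-s^2\equiv-1\pmod{p^2}$, so $U_0^2$ is a $p$th power in $\mathbb Z_p^\times$. The denominator of (5.1) is a $p$th power divisible by $p^4$. So the second case of Lemma 1 applies.

This proves (i) and (ii). Since $K_i(\zeta_p)=L_i(\zeta_p)$, every prime other than $p$ that ramifies in $K_i$ also ramifies in $L_i$. Letting $r\to\infty$ gives the last assertion. ∎

*Proof of Corollary 2.* Apply Main Theorem 2 with $p=3$ to the shifts $-3m_2<-3m_1<-3m_0$. Each resulting integer $D'$ is divisible by $3$, say $D'=-3D$. The imaginary fields are $\mathbb Q(\sqrt{-3(D+m_i)})$, and the corresponding real fields are $\mathbb Q(\sqrt{D+m_i})$. ∎

## 8 Examples

The congruences in §§5–6 are sufficient but not necessary. In the following examples $(m_0,m_1,m_2)=(0,1,2)$. We use smaller parameters in (6.2) and check (A1) and (A2) directly.

**Example 1.** Let $n=5$ and $(s,t,w)=(3,2,1)$. Then
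$$A=119,\quad B=12,\quad C_1=5,\quad C_2=13,\quad z=-1180,\quad D=-165695600 .$$
The three norm relations are
$$3^2+119=4\cdot2^5,$$
$$140432^2+5^2\cdot165695599=119^5,$$
$$140444^2+13^2\cdot165695598=2\cdot119^5 .$$
The denominators of $T_0,T_1,T_2$ are $2^5$, $119^5$, $119^5$, so (A1) holds. We have
$$T_0\equiv8\ (\mathrm{mod}\ 19),\qquad T_1\equiv8\ (\mathrm{mod}\ 29),\qquad T_2\equiv10\ (\mathrm{mod}\ 11).$$
The polynomial $P_5=Y^5-5Y^3+5Y+2$ omits these three residues, so (A2) holds. Hence the class numbers of
$$\mathbb Q(\sqrt{-165695600}),\qquad\mathbb Q(\sqrt{-165695599}),\qquad\mathbb Q(\sqrt{-165695598})$$
are all divisible by $5$.

**Example 2.** Let $n=3$ and $(s,t,w)=(5,4,-1)$. Then $A=1519=7^2\cdot31$, $z=38$ and $D=-2193436$. The field $K_0=\mathbb Q(\sqrt{-31})$ has class number $3$. For the other two fields, (4.3) reads
$$57682^2+9^2\cdot2193435=1519^3,\qquad 57642^2+41^2\cdot2193434=2\cdot1519^3 .$$
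Both $T_1$ and $T_2$ have denominator $1519^3$. We have $T_1\equiv6\pmod{13}$ and $T_2\equiv8\pmod{11}$, and $P_3=Y^3-3Y+2$ omits these residues. Neither field is $\mathbb Q(\sqrt{-3})$, so all three class numbers are divisible by $3$.
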